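\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ep}{\underline{E}}
\newcommand{\Evc}{\underline{\underline{E}}}
\newcommand{\gdp}{\underline{\mathrm{gd}}\,}
\newcommand{\gdvc}{\underline{\underline{\mathrm{gd}}}\,}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The virtually cyclic dimension of braid groups, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Flores and Gonz\'alez-Meneses that, for $n\geq 3$, the braid group $B_n$ and the pure braid group $P_n$ have geometric dimension $n$ for the family of virtually cyclic subgroups. The proof treats all braids at once and makes no use of Nielsen--Thurston theory.
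\end{abstract}

\section{Introduction}

The Farrell--Jones conjecture \cite{FJ} describes the algebraic $K$-theory of a group ring $\Z G$ in terms of $\Evc G$, the classifying space of $G$ for its virtually cyclic subgroups. This has led to a search for small models of that space. Their least dimension, $\gdvc G$, has been computed or estimated for hyperbolic groups \cite{JL}, polycyclic groups \cite{LW}, CAT(0) groups \cite{Lu} and mapping class groups \cite{JT,NP}, among others.

For braid groups, Flores and Gonz\'alez-Meneses \cite{FG} obtained $\gdvc B_n=\gdvc P_n=n$ for $n\geq 3$. The difficult half is the upper bound. They separate periodic, pseudo-Anosov and reducible braids. They then use the structure of centralizers, the discreteness of dilatations, the proper dimension of the mapping class groups of punctured spheres, and an estimate in Bredon cohomology (see Remark~\ref{R:torsion}). Nucinkis and Petrosyan \cite{NP} later proved the upper bound for mapping class groups in general. They cut the surface along a canonical reduction system, apply McCarthy's theorem to the pseudo-Anosov pieces, take minimal models for the mapping class groups of the other pieces, and assemble these through wreath products and extensions. Pure surface braid groups can also be studied by induction on the Fadell--Neuwirth sequence \cite{FGL}, but that sequence does not extend to $B_n$.

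The aim of this paper is a simpler proof of the same result (Theorem~\ref{T:main} and Corollary~\ref{C:pure}). The dual Garside order on $B_n$ yields a space $X$ of dimension at most $n-1$ in which one can take averages. We call a path in $X$ an \emph{axis} of a braid if the braid translates it and it equals its own moving average. By the maximum principle two axes stay at constant distance, so the space of axes embeds in $X$. This is the source of the dimension bound. There is no division into cases, and no centralizer is ever computed. The upper bound needs three classical facts about braids: the order is a lattice, $B_n$ has a $K(\pi,1)$ of dimension $n-1$, and $P_n$ is residually torsion-free nilpotent.

Several ideas are borrowed. As in \cite{FG,NP} we start from the L\"uck--Weiermann construction, and the lower bound is that of \cite{FG}. The use of a space of axes follows L\"uck's treatment of CAT(0) groups \cite{Lu}, although we need no CAT(0) metric. The space $X$ is a version of Haettel's injective space for a Garside group \cite{Ha}, written in the manner of Goldman and Iwahori \cite{GI}. Averaging by means of a retraction appears in Lang \cite{La}, and Descombes and Lang \cite{DL} obtain axes in spaces with a bicombing from a fixed point argument and cocompactness. The approximation and the retraction in Proposition~\ref{P:axes} are devices of Browder \cite{Bro} and Bruck \cite{Bru}. What we add is the definition of axes by moving averages, and its application to this problem.

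Section 2 recalls two general results on classifying spaces. Section 3 lists the facts on braids and constructs $X$. Section 4 deals with commensurators and axes, and Section 5 proves the theorem.

\section{Background}

\subsection{Classifying spaces for families}

Let $\F$ be a family of subgroups of $G$, closed under conjugation and subgroups. A model for $E_\F G$ is a $G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup lies in $\F$, and empty otherwise. The least dimension of a model is $\mathrm{gd}_\F G$. We write $\Ep G$ and $\gdp G$ for the family of finite subgroups, and $\Evc G$ and $\gdvc G$ for the virtually cyclic ones. By restricting the action, neither dimension increases on passing to a subgroup.

If $H\leq G$ is infinite and virtually cyclic, its \emph{commensurator} is
$$\Comm_G(H)=\{g\in G : gHg^{-1}\cap H \text{ is infinite}\}.$$
Let $\F[H]$ consist of the subgroups of $\Comm_G(H)$ that are finite or commensurable with $H$.

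\begin{theorem}[{\cite[Theorem 2.3 and Remark 2.5]{LW}}]\label{T:LW}
Suppose that $\gdp G\leq d-1$, and that every commensurability class of infinite virtually cyclic subgroups of $G$ has a member $H$ with $\mathrm{gd}_{\F[H]}\Comm_G(H)\leq d$. Then $\gdvc G\leq d$.
\end{theorem}

\subsection{Dimension bounds from metric spaces}

A metric space is \emph{proper} if its closed balls are compact. We call an isometric action \emph{proper} if each bounded set $B$ satisfies $gB\cap B\neq\emptyset$ for only finitely many $g$. We write $\dim$ for covering dimension. For separable metric spaces it does not increase on taking subspaces or countable unions of closed subsets \cite{HW}.

\begin{lemma}\label{L:metric}
Let a group $W$ act properly and isometrically on a proper metric space $Y$ with $\dim Y\leq d$. If $Y^F$ is nonempty and contractible for every finite $F\leq W$, then $\gdp W\leq d+1$.
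\end{lemma}

\begin{proof}
Any proper metric space of dimension at most $d$ with a proper isometric $W$-action maps equivariantly to a $W$-CW-complex $Z$ of dimension at most $d$ with finite stabilizers, namely the nerve of an invariant cover \cite[Lemma 2.9 of the arXiv version]{Lu}. The hypothesis on fixed sets gives a $W$-map $\Ep W\to Y$, built cell by cell. Let $f$ be an equivariant cellular approximation of the composite $Z\to\Ep W\to Y\to Z$. For finite $F$, the set $Z^F$ is nonempty and $f\colon Z^F\to Z^F$ is null-homotopic. So the mapping telescope of $f$, which has dimension at most $d+1$, is a model for $\Ep W$.
\end{proof}

\section{Braid groups}

\subsection{Classical facts}

Fix $n\geq3$, and let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$. The \emph{band generators} are the braids $(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$ for $1\leq i<j\leq n$. Write $g\pr h$ if $g^{-1}h$ is a possibly empty product of band generators, and put $\delta=\sigma_{n-1}\cdots\sigma_1$, so that $1\pr\delta$.

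\begin{theorem}[{\cite{BKL}; see also \cite[Chapters I and IX]{DDGKM}}]
The relation $\pr$ is a lattice order on $B_n$. It is preserved by all left multiplications and by right multiplication by $\delta^{\pm1}$. Every braid $g$ satisfies $\delta^{-k}\pr g\pr\delta^k$ for some $k$.
\end{theorem}

We denote the join by $\vee$. The exponent sum $e\colon B_n\to\Z$ sends each band generator to $1$, so it is strictly increasing. Hence intervals of $\pr$ are finite. Moreover, since $e(\delta)=n-1$, every chain
\begin{equation}\label{E:chain}
g_0\prec g_1\prec\dots\prec g_m=g_0\delta
\end{equation}
has $m\leq n-1$.

We also use that $B_n$ has a $K(\pi,1)$ of dimension $n-1$ (see \cite{Bra}). Thus $\gdp B_n\leq n-1$ and $B_n$ is torsion-free, so its virtually cyclic subgroups are cyclic. Finally, $P_n$ is residually torsion-free nilpotent \cite{FR1,FR2}.

\begin{proposition}\label{P:lower}
$\gdvc B_n\geq\gdvc P_n\geq n$.
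\end{proposition}

\begin{proof}
For $2\leq i\leq n$, let $\theta_i\in P_n$ be the full twist on the first $i$ strands. These braids commute. For $2\leq j\leq n$, the linking number of strands $1$ and $j$ is a homomorphism $P_n\to\Z$, whose value on $\theta_i$ is $1$ if $j\leq i$ and $0$ otherwise. So the $\theta_i$ generate a copy of $\Z^{n-1}$. Now use that $\gdvc\Z^r=r+1$ for $r\geq2$ \cite[Example 5.21]{LW}.
\end{proof}

\subsection{The space of norms}

For $g\in B_n$ define $\nu_g\colon B_n\to\Z$ by
$$\nu_g(h)=\min\{k\in\Z : h\pr g\delta^k\}.$$
Let $V$ be the affine space of functions $v\colon B_n\to\R$ such that $v-\nu_1$ is bounded. It is complete for the supremum distance $\|v-v'\|$. For an integer $k\geq0$ we have
\begin{equation}\label{E:proper}
\|\nu_g-\nu_1\|\leq k\quad\Longleftrightarrow\quad \delta^{-k}\pr g\pr\delta^k .
\end{equation}
For the direct implication, evaluate at $1$ and at $g$. For the converse, use $\delta^{j-k}\pr g\delta^j\pr\delta^{j+k}$.

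Put $(gv)(h)=v(g^{-1}h)$, so that $g\nu_1=\nu_g$. By \eqref{E:proper} and the finiteness of intervals, this is a proper action of $B_n$ on $V$ by affine isometries.

\begin{definition}
A \emph{norm} is a function $u\in V$ such that, for all $g,h\in B_n$,
$$u(g\vee h)=\max\{u(g),u(h)\},\qquad u(g\delta)=u(g)+1.$$
The set of norms is denoted by $X$.
\end{definition}

The set $X$ is closed and $B_n$-invariant, and it contains every $\nu_g$. Norms are nondecreasing for $\pr$.

\begin{proposition}\label{P:X}
There is an equivariant $1$-Lipschitz retraction $\pi\colon V\to X$. Moreover, $X$ is proper, $\dim X\leq n-1$, and $B_n$ acts cocompactly on $X$.
\end{proposition}

\begin{proof}
Let $\pi(v)$ be the pointwise supremum of the norms $u\leq v$. One such norm is $\nu_1-\|v-\nu_1\|$. The two defining identities pass to suprema, so $\pi(v)$ is a norm, and $\pi$ is an equivariant retraction. For a constant $a$, the inequality $v\leq v'+a$ implies $\pi(v)\leq\pi(v')+a$. Hence $\pi$ is $1$-Lipschitz.

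For a chain $c$ as in \eqref{E:chain}, let $X_c$ be the set of norms $u$ such that
\begin{equation}\label{E:cell}
u(g_1),\dots,u(g_m)\in[0,1]\qquad\text{and}\qquad u=\min_{1\leq i\leq m}\bigl(\nu_{g_i}+u(g_i)\bigr).
\end{equation}
This set is closed in $V$, and $u\mapsto(u(g_i))_i$ embeds it isometrically in $[0,1]^m$ with the supremum metric. So $X_c$ is compact, of dimension at most $n-1$. There are finitely many orbits of chains, $gX_c=X_{gc}$, and the action is proper. Therefore a bounded set meets only finitely many $X_c$, and all the remaining claims follow once we show that the $X_c$ cover $X$.

Let $u\in X$ and $t\in\R$. The set $\{h: u(h)\leq t\}$ is nonempty and closed under joins. It lies below a power of $\delta$, because $u-\nu_1$ is bounded. So it has an element $f(t)$ of maximal exponent sum, and this is its greatest element. The map $f$ is nondecreasing and $f(1)=f(0)\delta$. Its values on $[0,1]$ thus form a chain $c$ as in \eqref{E:chain}, with $u(g_0)\leq 0<u(g_i)\leq1$ for $i\geq1$.

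We check the equality in \eqref{E:cell}. Since $h\pr g\delta^{\nu_g(h)}$, we have $u\leq\nu_g+u(g)$ for every $g$. To prove the opposite inequality at $h$, multiply $h$ on the right by a power of $\delta$ so that $t=u(h)\in(0,1]$. Then $h\pr f(t)=g_i$ for some $i\geq1$, and $\nu_{g_i}(h)+u(g_i)\leq 0+t=u(h)$. Hence $u\in X_c$.
\end{proof}

\section{Commensurators and axes}

Fix a nontrivial pure braid $x$, and put $H=\langle x\rangle$. The following fact is known (\cite[Proposition 4.8]{JT}, \cite[Lemma 4.3]{FG}). We give an algebraic proof.

\begin{lemma}\label{L:comm}
$\Comm_{B_n}(H)$ is the normalizer of $H$ in $B_n$.
\end{lemma}

\begin{proof}
Recall that in a torsion-free nilpotent group roots are unique, and the quotients by the terms of the upper central series are torsion-free. It follows that roots are unique in $P_n$, and that $P_n$ has a torsion-free quotient in which $x$ is central and nontrivial.

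Suppose that $gx^pg^{-1}=x^q$ with $p,q\neq0$, and let $m=n!$. The pure braid $g^m$ conjugates $x^{p^m}$ to $x^{q^m}$. The quotient above gives $p^m=q^m$, so $q=\pm p$. Uniqueness of roots in $P_n$ now gives $gxg^{-1}=x^{\pm1}$. The other inclusion is clear.
\end{proof}

A \emph{root} of $x$ will mean a braid $y$ with $y^k=x$ for some $k\geq1$. For such a root put
$$\Omega_y=\{\gamma\colon\R\to V\text{ continuous} : \gamma(t+1/k)=y\gamma(t)\text{ for all }t\}\subseteq\Omega_x .$$
This is a convex set of uniformly continuous paths. It is complete for the distance $\|\gamma-\gamma'\|=\sup_t\|\gamma(t)-\gamma'(t)\|$, and the supremum is attained in $[0,1]$. The shifts $(\phi_s\gamma)(t)=\gamma(t+s)$ act on it continuously by isometries. The moving average
$$(T\gamma)(t)=\pi\left(\int_{-1/2}^{1/2}\gamma(t+r)\,dr\right)$$
is a $1$-Lipschitz map $T\colon\Omega_y\to\Omega_y$ that commutes with the shifts.

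\begin{definition}
An \emph{axis} is a path $\gamma\in\Omega_x$ with $T\gamma=\gamma$. We write $A$ for the set of axes, and $A_y=A\cap\Omega_y$.
\end{definition}

\begin{lemma}\label{L:parallel}
The map $\gamma\mapsto\gamma(0)$ is an isometry from $A$ onto a closed subset of $X$.
\end{lemma}

\begin{proof}
For two axes, the function $D(t)=\|\gamma(t)-\gamma'(t)\|$ is continuous and $1$-periodic. As $\pi$ is $1$-Lipschitz, $D(t)\leq\int_{-1/2}^{1/2}D(t+r)\,dr$. So $D$ never exceeds its mean, and it is constant. The image is closed because $A$ is complete.
\end{proof}

\begin{proposition}\label{P:axes}
For every root $y$ of $x$, the space $A_y$ is nonempty and contractible.
\end{proposition}

\begin{proof}
\textbf{1. Approximate axes.} For $\beta\in\Omega_y$ and $0<\eps\leq1$, the contraction principle gives a unique $\beta_\eps\in\Omega_y$ such that
\begin{equation}\label{E:approx}
\beta_\eps=T\bigl((1-\eps)\beta_\eps+\eps\beta\bigr).
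\end{equation}
This path takes values in $X$, and it equals $\beta$ if $\beta$ is an axis. Since $T$ is $1$-Lipschitz,
\begin{equation}\label{E:bounds}
\|\beta_\eps-\beta'_\eps\|\leq\|\beta-\beta'\|,\qquad \|\beta_\eps-T\beta_\eps\|\leq\eps\|\beta_\eps-\beta\| .
\end{equation}
Taking $\beta'=\phi_s\beta$ shows that $\beta_\eps$ inherits the modulus of continuity of $\beta$.

\medskip
\textbf{2. Existence.} Join the points $y^j\nu_1$, placed at times $j/k$, by affine segments, and apply $\pi$. This gives a path $\beta\in\Omega_y$ with values in $X$, which is $L$-Lipschitz for some $L$. The number
$$M=\sup_{s,t}\Bigl(\|\beta_\eps(t)-\beta(s)\|^2-2L^2(t-s)^2\Bigr)$$
is finite, because $\|\beta_\eps(t)-\beta(s)\|\leq\|\beta_\eps-\beta\|+L|t-s|$. Using \eqref{E:approx}, the equality $\pi(\beta(s))=\beta(s)$ and the convexity of $\|\cdot\|^2$, we get
\begin{align*}
\|\beta_\eps(t)-\beta(s)\|^2
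&\leq\int_{-1/2}^{1/2}\Bigl((1-\eps)\|\beta_\eps(t+r)-\beta(s)\|^2+\eps\|\beta(t+r)-\beta(s)\|^2\Bigr)dr\\
&\leq(1-\eps)M+2L^2\int_{-1/2}^{1/2}(t+r-s)^2\,dr\\
&=(1-\eps)M+2L^2(t-s)^2+L^2/6 .
\end{align*}
Hence $\eps M\leq L^2/6$. As $\|\beta_\eps-\beta\|^2\leq M$, it follows from \eqref{E:bounds} that $\|\beta_\eps-T\beta_\eps\|\leq L\sqrt\eps$.

By cocompactness there are braids $g_i$ for which the points $g_i\beta_{1/i}(0)$ form a bounded sequence. The braid $g_iyg_i^{-1}$ moves the $i$-th point by at most $L/k$. By properness we may pass to a subsequence along which $g_iyg_i^{-1}$ is constant. After multiplying all $g_i$ on the left by a fixed braid, we may assume that they commute with $y$. The paths $\gamma_i=g_i\beta_{1/i}$ then lie in $\Omega_y$, are $L$-Lipschitz, take values in the proper space $X$, and are bounded at $0$. By the Arzel\`a--Ascoli theorem a subsequence converges in $\Omega_y$. Since $\|\gamma_i-T\gamma_i\|\leq L/\sqrt i$, its limit $\alpha$ belongs to $A_y$.

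\medskip
\textbf{3. Contractibility.} Now let $\beta\in\Omega_y$ be arbitrary. Since $\alpha_\eps=\alpha$, \eqref{E:bounds} gives
$$\|\beta_\eps-\alpha\|\leq\|\beta-\alpha\|,\qquad \|\beta_\eps-T\beta_\eps\|\leq2\eps\|\beta-\alpha\| .$$
The paths $\beta_\eps$ are thus bounded at $0$ and equicontinuous, with values in $X$, so they lie in a compact subset of $\Omega_y$. Define $R(\beta)=\lim_i\beta_{1/i}$, the limit being taken along a fixed nonprincipal ultrafilter. Then $R(\beta)\in A_y$, the map $R$ is $1$-Lipschitz by \eqref{E:bounds}, and it fixes $A_y$ pointwise. So $A_y$ is a retract of the convex set $\Omega_y$.
\end{proof}

\section{The classifying space for virtually cyclic subgroups}

We can now prove the main result.

\begin{theorem}\label{T:main}
For every $n\geq3$, $\gdvc B_n=n$.
\end{theorem}

Keep the notation of Section 4. Let $N$ be the normalizer of $H$ in $B_n$, and put $W=N/H$. The theorem rests on the following bound, which we prove by letting $W$ act on the unparametrized axes.

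\begin{proposition}\label{P:W}
$\gdp W\leq n$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of orbits $[\gamma]$ of the shifts on $A$. We verify the hypotheses of Lemma~\ref{L:metric} with $d=n-1$.

\medskip
\textbf{1. The metric.} As $x$ has infinite order and the action on $V$ is proper, an axis leaves every bounded set as $|t|\to\infty$. In particular the shifts act freely on $A$. By Lemma~\ref{L:parallel}, the distance between two orbits is
$$\inf_s\|\phi_s\gamma-\gamma'\|=\min_s\|\gamma(s)-\gamma'(0)\| .$$
Since the minimum is attained, this is a metric on $Y$. The projection $A\to Y$ maps open balls onto open balls and closed balls onto closed balls. So it is a quotient map, and $Y$ is proper because $A$ is.

\medskip
\textbf{2. The action.} If $g\in N$ and $gxg^{-1}=x^{\pm1}$, put $(g\cdot\gamma)(t)=g\gamma(\pm t)$, with the same sign. This is an isometric action of $N$ on $\Omega_x$. It commutes with $T$ and permutes the orbits of the shifts, and $x$ acts as $\phi_1$. So $W$ acts isometrically on $Y$.

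If $g$ moves $[\gamma]$ by at most $r$, then $\|\gamma(s)-g\gamma(0)\|\leq r$ for some $s$. After multiplying $g$ on the left by a power of $x$ we may take $s\in[0,1]$, which leaves finitely many possibilities for $g$. Hence the action of $W$ is proper.

\medskip
\textbf{3. The dimension.} We choose an origin on each axis. For $\gamma\in A$ put $\rho_\gamma(t)=\|\gamma(t)-\nu_1\|$ and
$$w_\gamma(t)=\max\{0,\,1+\min\rho_\gamma-\rho_\gamma(t)\},\qquad b(\gamma)=\frac{\int t\,w_\gamma(t)\,dt}{\int w_\gamma(t)\,dt}.$$
The function $w_\gamma$ is continuous and nonzero. It varies continuously with $\gamma$ in the supremum norm, and its support is bounded, locally uniformly in $\gamma$. So $b$ is continuous. Also $b(\phi_s\gamma)=b(\gamma)-s$. Therefore $[\gamma]\mapsto\phi_{b(\gamma)}\gamma$ is a continuous section of $A\to Y$, and
$$\dim Y\leq\dim A\leq\dim X\leq n-1 .$$

\textbf{4. The fixed sets.} Let $F\leq W$ be finite. Its preimage in $N$ is virtually cyclic, so it is generated by a braid $y$ with $y^k=x$, $k\geq1$. The point $[\gamma]$ is fixed by $F$ exactly when $y\cdot\gamma=\phi_s\gamma$ for some $s$. In that case $\phi_1\gamma=x\cdot\gamma=\phi_{ks}\gamma$, so $s=1/k$. Thus $A_y$ is the full preimage of $Y^F$, and the section exhibits $Y^F$ as a retract of $A_y$. By Proposition~\ref{P:axes}, $Y^F$ is nonempty and contractible.
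\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Every infinite virtually cyclic subgroup of $B_n$ is commensurable with some $H=\langle x\rangle$, where $x$ is pure and nontrivial. By Lemma~\ref{L:comm}, $\Comm_{B_n}(H)=N$. The family $\F[H]$ consists of the subgroups of $N$ with finite image in $W$, so a model for $\Ep W$ is also a model for $E_{\F[H]}N$. Proposition~\ref{P:W} then gives $\mathrm{gd}_{\F[H]}N\leq n$. As $\gdp B_n\leq n-1$, Theorem~\ref{T:LW} yields $\gdvc B_n\leq n$. The opposite inequality is Proposition~\ref{P:lower}.
\end{proof}

\begin{corollary}\label{C:pure}
For every $n\geq3$, $\gdvc P_n=n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:lower} and Theorem~\ref{T:main}, $n\leq\gdvc P_n\leq\gdvc B_n=n$.
\end{proof}

\begin{remark}\label{R:torsion}
One might hope to deduce Proposition~\ref{P:W} merely from the facts that $\mathrm{vcd}\,W\leq n-2$ and that the finite subgroups of $W$ are cyclic. The reducible case of \cite{FG} is concluded in this way, by an appeal to \cite{MP}. However, the bound $\underline{\mathrm{cd}}\leq\mathrm{vcd}+1$ of \cite[Theorem A]{MP} concerns groups whose finite subgroups are cyclic $p$-groups, while $W$ can have torsion of order $6$: take $x=(\sigma_1\sigma_3\sigma_4)^6$. For arbitrary cyclic torsion that bound fails. Leary and Petrosyan \cite[Corollary 1.2]{LP} construct, for every $m\geq1$, a group with $\mathrm{vcd}=3m$ and $\underline{\mathrm{cd}}=4m$ whose finite subgroups are all cyclic. So further information about $W$ is needed at this step. In \cite{NP} it comes from the decomposition of the surface, and here from Proposition~\ref{P:axes}.
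\end{remark}

\end{document}
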